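\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Loewner energy and Werner's measure: a short proof]
{A short proof of the formula for the Loewner energy in terms of Werner's measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\G{\Gamma}
\def\vare{\varepsilon}
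\def\Chat{\hat{\m C}}
\def\dd{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Wang showed that the Loewner energy of a Jordan curve is a renormalized mass, for Werner's measure, of the self-avoiding loops that meet the curve. We give a short proof, valid for all Jordan curves, by differentiating both sides along equipotentials. The derivative of the mass of loops comes from one application of optional stopping to a difference of two Poisson kernels. The conformal restriction formula, on which the original proof rests, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Loewner \cite{Loe} described a growing slit by a real function of time, and Schramm \cite{Sch} obtained the SLE curves by taking this function to be a multiple of Brownian motion. The Dirichlet energy of the same function is known as the Loewner energy. It governs the large deviations of SLE as the multiple tends to zero \cite{W1}.

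More precisely, a chord in a simply connected domain with driving function $W$ has energy $\frac12\int_0^\infty W'(t)^2\dd t$, understood as $\infty$ unless $W$ is absolutely continuous. If an arc is removed from a Jordan curve $\G$, what remains is a chord in the complement of that arc in the Riemann sphere $\Chat$. Rohde and Wang \cite{RW} defined the \emph{loop energy} $I^L(\G)$ as the limit of the energy of this chord when the arc shrinks to a point. It does not depend on the point, is M\"obius invariant, and vanishes on circles. We work with the following description, in which $\m D$ is the unit disk, $S^1=\partial\m D$ and $\m D^*=\Chat\setminus\overline{\m D}$.

\begin{theorem}[\cite{W2} Theorem~1.4 and Section~8; \cite{TT}]\label{thm_A}
Let $\G\subset\m C$ be a Jordan curve. Let $f$ and $g$ map $\m D$ and $\m D^*$ conformally onto its interior and its exterior, with $g(\infty)=\infty$.
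\begin{enumerate}[(i)]
\item The energy of $\G$ is finite if and only if $f''/f'\in L^2(\m D)$, and then
\begin{equation}\label{eq_action}
\pi I^L(\G)=\int_{\m D}\abs{\frac{f''}{f'}}^2\dd A+\int_{\m D^*}\abs{\frac{g''}{g'}}^2\dd A
+4\pi\log\abs{\frac{f'(0)}{g'(\infty)}}.
\end{equation}
\item Among curves of finite energy, $I^L(\G)$ is a continuous function of $f''/f'\in L^2(\m D)$.
\end{enumerate}
\end{theorem}

See also \cite[Section~2]{W4} and \cite[Section~2.3]{VW} for this formulation. Now let $\mc W(K_1,K_2)$ be the mass, for Werner's measure, of the loops that meet both $K_1$ and $K_2$. The main theorem of Wang's note \cite{W3} states that
$$I^L(\G)=12\lim_{r\to1}\big[\mc W(S^1,rS^1)-\mc W(\G,f(rS^1))\big]$$
for every Jordan curve in $\m C$ (Theorem~\ref{thm_main} below). The proof in \cite{W3} starts from the restriction formula for chords, which relies on the chordal Loewner equation and on the decomposition of Brownian loops into bubbles along a slit \cite{LSW,LW}. That formula is transferred to closed curves by cutting an annulus with auxiliary slits and by controlling boundary derivatives as an arc degenerates. This settles analytic curves. Theorem~\ref{thm_A} and the lower semicontinuity of $I^L$ then give the general case.

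Here we only check that the bracket above and $I^L(f(rS^1))/12$ have the same derivative in $r$. A Brownian loop that meets both $\G$ and an equipotential, but avoids a nearby equipotential beyond it, makes to first order a single round trip. The mass of such loops is thus an integral of a Poisson kernel. After subtracting the kernel of the circle, we are left with a bounded harmonic function, and optional stopping evaluates the integral (Proposition~\ref{prop_loops}). Differentiating the three terms of \eqref{eq_action} gives the same answer (Proposition~\ref{prop_energy}). No chord, bubble measure or restriction formula enters the proof. Besides classical facts on conformal maps, we use Theorem~\ref{thm_A} and the three properties of loop measures listed in Section~\ref{sec_measures}. Of these, only the last is not invoked in \cite{W3}, and it is a general consequence of the Markov property. Section~\ref{sec_restriction}, which is not needed for the main theorem, recovers the restriction formula of \cite{W3} for loops.

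Let us end with some comments on related work. The common derivative is the Schwarzian action of the welding map. For the energy, this is a result of Vargas Pallete, Wang and Wolfram \cite[Section~5]{VWW}, who start from the variational formula of Takhtajan and Teo \cite{TT}. We verify it directly, by a computation of the kind made by Vasil'ev \cite{Vas}. Sung and Wang \cite{SW} deduced a variational formula for Werner's measure from \cite{W3}, which is the implication opposite to ours. Lawler, Viklund, Wang and Wolfram \cite{LVWW}, in a preprint that we know only in part, use the Brownian loop measure to study the variation of the Loewner energy and the energy of foliations. We therefore claim no novelty for the two derivative formulas themselves, only for the short way to them and to the theorem. Lemma~\ref{lem_compare} is a variant of a comparison due to Carfagnini and Wang \cite[Theorem~2.5]{CW}. Keeping only one round trip is an idea used by Dub\'edat \cite[Section~2]{Dub} in a sample computation for a small boundary hull. Finally, for smooth curves, energy and Brownian loops can also be related through zeta-regularized determinants and the Polyakov--Alvarez formula \cite{Dub,W2,LM}. The argument below involves no regularization.

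\section{Brownian loops and Werner's measure}\label{sec_measures}

The \emph{Brownian loop measure} of Lawler and Werner \cite{LW} is
$$\mu=\int_0^\infty\frac{\mathrm{d}t}{t}\int_{\m C}\m W^t_{z\to z}\dd A(z),$$
where $\m W^t_{z\to z}$ is the law of the Brownian bridge of duration $t$ from $z$ to $z$, multiplied by the heat kernel $p_t(z,z)$. Roots and time parametrizations are forgotten. The \emph{outer boundary} of a loop is the boundary of the unbounded component of its complement. \emph{Werner's measure} $\mu_W$ is the image of $\mu$ under taking outer boundaries, and it is carried by simple loops \cite{Wer}. We write
\begin{align*}
\mc W(K_1,K_2)&=\mu_W(\text{loops that meet $K_1$ and $K_2$}),\\
\mc B(K_1,K_2;\Omega)&=\mu(\text{loops in $\Omega$ that meet $K_1$ and $K_2$}).
\end{align*}
We use the following three properties.

\begin{itemize}
\item \emph{(Conformal invariance \cite{LW,Wer})} A conformal map $\psi:A\to\tilde A$ between domains of $\Chat$ sends the restriction of $\mu$ to loops in $A$ to its restriction to loops in $\tilde A$. The same holds for $\mu_W$.

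\item \emph{(Finiteness \cite[Lemma~4]{NW})} If $K_1$ and $K_2$ are disjoint compact sets, then $\mc W(K_1,K_2)<\infty$.

\item \emph{(Round trips \cite[Proposition~2.2 and its proof]{Dub})} Let $K_1,K_2$ be disjoint smooth Jordan curves in a bounded smooth domain $\Omega$, with $K_1$ smoothly parametrized by $\theta\in\m R/2\pi\m Z$. Start a Brownian motion, killed on $\partial\Omega$, at the point $\theta$ of $K_1$. Stop it at its first return to $K_1$ after it has hit $K_2$, and let $T(\theta,\theta')\dd\theta'$ be the sub-probability law of the return point. Then
\begin{equation}\label{eq_trips}
\mc B(K_1,K_2;\Omega)=\sum_{n\ge1}\frac1n\tr T^n,
\end{equation}
where $\tr T^n=\int T(\theta_1,\theta_2)\cdots T(\theta_n,\theta_1)\dd\theta_1\cdots\mathrm{d}\theta_n$. The $n$th term is the mass of the loops that make exactly $n$ round trips between the two curves.
\end{itemize}

\begin{rk}\label{rk_shrink}
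Let $\psi$ be conformal on a domain $A$ containing a compact set $K$. As observed in \cite{W3}, the difference
$$\mc W(K,A^c)-\mc W(\psi(K),\psi(A)^c)$$
is unchanged when $A$ is replaced by a smaller domain $A'\supset K$. Indeed, the first term increases by the mass of the loops in $A$ that meet $K$ and leave $A'$, and the second by the mass of their images.
\end{rk}

\section{Variation of the mass of loops}\label{sec_loops}

Since outer boundaries are seen from infinity, exterior equipotentials are the convenient ones. An inversion will bring us back to the interior in Section~\ref{sec_main}.

Let $\G\subset\m C$ be a Jordan curve with interior $D$, and let $g$ be as in Theorem~\ref{thm_A}. For $t>0$, let $\G_t=g(e^tS^1)$, let $D_t$ be the interior of $\G_t$, and put
$$M(t)=\mc W(S^1,e^tS^1)-\mc W(\G,\G_t).$$
Fix $z_0\in D$, and let $f_t:\m D\to D_t$ be the conformal map with $f_t(0)=z_0$ and $f_t'(0)>0$. The curves $\G_t$ are analytic and form a smooth family, so $f_t(z)$ is smooth in $(t,z)\in(0,\infty)\times\overline{\m D}$ (this is classical, see e.g.\ \cite{BG}). Define the welding map $h=h_t$, continuously in $(t,\theta)$, by
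\begin{equation}\label{eq_weld}
f_t(e^{ih(\theta)})=g(e^{t+i\theta}).
\end{equation}
It is an increasing analytic diffeomorphism of $\m R$ with $h(\theta+2\pi)=h(\theta)+2\pi$. Let $Sh=(h''/h')'-\frac12(h''/h')^2$ be its Schwarzian derivative, and set
\begin{equation}\label{eq_sigma}
\sigma(t)=\int_0^{2\pi}\big(2Sh+h'^2-1\big)\dd\theta
=\int_0^{2\pi}\Big(h'^2-1-\Big(\frac{h''}{h'}\Big)^2\Big)\dd\theta .
\end{equation}

We first note that the increments of $M$ can be computed with Brownian loops.

\begin{lem}\label{lem_compare}
For $0<t<u$,
$$M(u)-M(t)=\mc B(\G,\G_t;D_u)-\mc B(S^1,e^tS^1;e^u\m D).$$
\end{lem}

\begin{proof}
Consider the loops that are contained in $D_u$ but not in $D_t$, and that either meet $\overline D$ or separate it from $\infty$. These conditions depend only on the unbounded component of the complement of the loop. Hence this family has the same mass for $\mu$ and for $\mu_W$. If $E$ is the subfamily of loops that avoid $\overline D$, the equality of masses reads
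$$\mc B(\G,\G_t;D_u)+\mu(E)=\mc W(\G,\G_t)-\mc W(\G,\G_u)+\mu_W(E).$$
Now $E$ is the image under $g$ of the corresponding family for the unit circle, so $\mu(E)$ and $\mu_W(E)$ do not depend on $\G$. For the circle, every loop of $E$ meets both $[1,e^u]$ and $[-e^u,-1]$. So the right-hand side is finite, and therefore every term is. Subtracting the identity for the circle gives the lemma.
\end{proof}

\begin{prop}\label{prop_loops}
For all $t>0$, we have $12\pi M'(t)=\sigma(t)$.
\end{prop}

\begin{proof}
By Remark~\ref{rk_shrink}, replacing $S^1$ and $\G$ by $e^aS^1$ and $\G_a$ does not change $M(t)$ for $t>a>0$. After rescaling, we may thus assume that $\G$ is analytic.

We apply \eqref{eq_trips} to $K_1=\G_t$, $K_2=\G$ and $\Omega=D_{t+\vare}$, in the coordinate $\zeta\mapsto g(e^{t+i\zeta})$. The lines $\Im\zeta=t$, $0$ and $-\vare$ correspond to $\G$, $\G_t$ and $\G_{t+\vare}$. Formula \eqref{eq_weld} extends $h$ holomorphically to $0\le\Im\zeta\le t$, with $\Im h>0$ off the real axis, and reflection extends it to $\abs{\Im\zeta}\le t$. By the Poisson formula in $\m D$, Brownian motion from the point of $D_t$ with coordinate $\zeta$ leaves $D_t$ with law $P(\zeta,\theta)\dd\theta$, where
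$$P(\zeta,\theta)=-\frac{h'(\theta)}{2\pi}\,\Im\cot\frac{h(\zeta)-h(\theta)}2 .$$
Under $\m P_\theta$, let $Z$ be the point at which a Brownian motion started from $\theta\in\m R$ leaves the strip $-\vare<\Im\zeta<t$. Then
$$T(\theta,\theta')=\m E_\theta\big[P(Z,\theta');\ \Im Z=t\big].$$
The event $\{\Im Z=t\}$ has probability $\vare/(t+\vare)$, and $P$ is bounded on the line $\Im\zeta=t$. Hence $0\le T\le C\vare$, and the terms $n\ge2$ of \eqref{eq_trips} add up to $O(\vare^2)$. All this applies to the circle as well, with the same strip and with $h$ replaced by the identity. Lemma~\ref{lem_compare} therefore gives
\begin{equation}\label{eq_increment}
M(t+\vare)-M(t)=\frac1\pi\int_0^{2\pi}\m E_\theta\big[\Im q_\theta(Z);\ \Im Z=t\big]\dd\theta+O(\vare^2),
\end{equation}
where
$$q_\theta(\zeta)=\frac12\cot\frac{\zeta-\theta}2-\frac{h'(\theta)}2\cot\frac{h(\zeta)-h(\theta)}2 .$$

Both terms of $q_\theta$ have their poles at $\theta+2\pi\m Z$, and these poles cancel. Indeed, from $\frac12\cot\frac x2=\frac1x-\frac x{12}+O(x^3)$ we get
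\begin{equation}\label{eq_taylor}
q_\theta(\theta+x)=\frac{h''(\theta)}{2h'(\theta)}+\frac{2Sh(\theta)+h'(\theta)^2-1}{12}\,x+O(x^2).
\end{equation}
So $q_\theta$ is periodic, holomorphic and bounded on $\abs{\Im\zeta}\le t$, and it is real on $\m R$. For $\vare<t$, optional stopping gives $\m E_\theta[\Im q_\theta(Z)]=0$. Since $\Im q_\theta(x-i\vare)=-\vare q_\theta'(x)+O(\vare^2)$ for real $x$, we obtain
\begin{align*}
\m E_\theta\big[\Im q_\theta(Z);\ \Im Z=t\big]
&=\vare\,\m E_\theta\big[q_\theta'(\Re Z);\ \Im Z=-\vare\big]+O(\vare^2)\\
&=\vare\,q_\theta'(\theta)+o(\vare),
\end{align*}
because $Z\to\theta$ in probability as $\vare\to0$. With \eqref{eq_increment} and \eqref{eq_taylor}, this shows that
$$M(t+\vare)-M(t)=\frac{\sigma(t)}{12\pi}\,\vare+o(\vare).$$
As $h_t$ depends continuously on $t$, Cauchy's estimates make all the error terms uniform in $\theta$ and locally uniform in $t$. Since $\sigma$ is continuous, $M$ is differentiable with the stated derivative.
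\end{proof}

\section{Variation of the Loewner energy}

We keep the notation of Section~\ref{sec_loops}.

\begin{prop}[cf.\ \cite{VWW} Section~5]\label{prop_energy}
For all $t>0$, we have $\pi\,\partial_tI^L(\G_t)=\sigma(t)$.
\end{prop}

\begin{proof}
The exterior map of $\G_t$ is $z\mapsto g(e^tz)$, so \eqref{eq_action} reads
\begin{equation}\label{eq_three}
\pi I^L(\G_t)=\int_{\m D}\abs{\frac{f_t''}{f_t'}}^2\dd A+\int_{\abs z>e^t}\abs{\frac{g''}{g'}}^2\dd A
+4\pi\log\frac{f_t'(0)}{e^t\abs{g'(\infty)}}.
\end{equation}
Introduce the holomorphic functions
$$p(w)=\frac{\partial_tf_t(w)}{wf_t'(w)},\qquad
\alpha(w)=1+\frac{wf_t''(w)}{f_t'(w)},\qquad
\beta(z)=1+\frac{zg''(z)}{g'(z)}.$$
On the boundary we evaluate them at $z=e^{t+i\theta}$ and $w=e^{i\varphi}$, where $\varphi=h(\theta)$. All integrals below are over one period. Put $\rho(\varphi)=h'(\theta)$, so that $\mathrm{d}\varphi=\rho\dd\theta$ and $\rho'(\varphi)=h''(\theta)/h'(\theta)$.

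Differentiating \eqref{eq_weld} in $\theta$ and in $t$ gives
$$zg'(z)=h'\,wf_t'(w)=(p+i\,\partial_th)\,wf_t'(w).$$
The logarithmic derivative in $\theta$ of the first equality, and the second equality, yield
$$\beta=\rho\alpha-i\rho',\qquad \Re p=\rho .$$
In particular $2\pi p(0)=\int\rho\dd\varphi$, since $p(0)=\partial_t\log f_t'(0)$ is real. We now differentiate the three terms of \eqref{eq_three}.

For the first, we use $\partial_t\log f_t'=p\alpha+wp'$ and Parseval's identity in the form $2\int_{\m D}U'\overline{V'}\dd A=\int U\,\overline{wV'}\dd\varphi$, for $U,V$ holomorphic and smooth up to the boundary. The derivative is
\begin{equation}\label{eq_1}
\Re\int(p\alpha+wp')(\bar\alpha-1)\dd\varphi
=\int\big(\rho\abs\alpha^2-2\rho'\Im\alpha-\rho\big)\dd\varphi .
\end{equation}
Here we used the mean value property twice. It gives $\int(p\alpha+wp')\dd\varphi=2\pi p(0)$. It also gives $\int wp'\alpha\dd\varphi=0$, so that $\int wp'\bar\alpha\dd\varphi=-2\int iwp'\Im\alpha\dd\varphi$, where $\Re(iwp')=\rho'$.

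Since $\beta$ has mean $\beta(\infty)=1$ in $\theta$, the derivative of the second term is
\begin{equation}\label{eq_2}
\begin{split}
-\int\abs{\beta-1}^2\dd\theta&=2\pi-\int\abs{\rho\alpha-i\rho'}^2\frac{\mathrm{d}\varphi}{\rho}\\
&=2\pi-\int\Big(\rho\abs\alpha^2-2\rho'\Im\alpha+\frac{\rho'^2}{\rho}\Big)\dd\varphi .
\end{split}
\end{equation}

The derivative of the third term is $2\int\rho\dd\varphi-4\pi$. When we add it to \eqref{eq_1} and \eqref{eq_2}, the terms in $\alpha$ cancel. What remains is $\int(\rho-1-\rho'^2/\rho)\dd\varphi$, which is the last integral in \eqref{eq_sigma}.
\end{proof}

\section{Loewner energy as a renormalized mass of loops}\label{sec_main}

Let $\G\subset\m C$ be any Jordan curve and $f$ any conformal map from $\m D$ onto its interior. For $0<r<1$, write $\G^{(r)}=f(rS^1)$.

\begin{thm}[\cite{W3} Theorem~5.1]\label{thm_main}
For $0<r<1$,
\begin{equation}\label{eq_exact}
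I^L(\G^{(r)})=12\,\mc W(S^1,rS^1)-12\,\mc W(\G,\G^{(r)}).
\end{equation}
Moreover, whether the energy of $\G$ is finite or not,
$$I^L(\G)=\lim_{r\to1}\big[12\,\mc W(S^1,rS^1)-12\,\mc W(\G,\G^{(r)})\big].$$
\end{thm}

\begin{proof}
The map $j(z)=1/(z-f(0))$ sends $\G$ to a Jordan curve with exterior map $z\mapsto j(f(1/z))$. It sends $\G^{(r)}$ to the exterior equipotential of $j(\G)$ with parameter $t=-\log r$. Both $I^L$ and $\mu_W$ are M\"obius invariant. So Propositions~\ref{prop_loops} and~\ref{prop_energy}, applied to $j(\G)$, show that the two sides of \eqref{eq_exact} differ by a constant.

To find this constant, let $r\to0$. The family of loops that meet $j(\G)$ and $j(\G^{(r)})$ has finite mass and decreases to the empty family, because loops are bounded. The same is true for the circle, so the right-hand side of \eqref{eq_exact} tends to $0$. For the left-hand side, write $f''/f'=\sum_{n\ge0}a_nz^n$. The interior map $F_r(z)=f(rz)$ of $\G^{(r)}$ satisfies
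\begin{equation}\label{eq_series}
F_r''/F_r'=\sum_{n\ge0}r^{n+1}a_nz^n,
\end{equation}
an orthogonal series in $L^2(\m D)$. It tends to $0$ with $r$, so $I^L(\G^{(r)})\to I^L(S^1)=0$ by Theorem~\ref{thm_A}(ii). This proves \eqref{eq_exact}.

Now let $r\to1$. If $I^L(\G)<\infty$, we conclude as in \cite{W3}: the series \eqref{eq_series} tends to $f''/f'$ in $L^2(\m D)$, so $I^L(\G^{(r)})\to I^L(\G)$. If $I^L(\G)=\infty$, then $f''/f'\notin L^2(\m D)$. The logarithmic capacity of $\G^{(r)}$ is at most that of $\G$, which is $\abs{g'(\infty)}$. Hence \eqref{eq_action} gives
\[
\pi I^L(\G^{(r)})\ge\int_{r\m D}\abs{\frac{f''}{f'}}^2\dd A+4\pi\log\abs{\frac{rf'(0)}{g'(\infty)}}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{Conformal restriction as a consequence}\label{sec_restriction}

Theorem~\ref{thm_main} gives back the formula from which it was first derived.

\begin{cor}[\cite{W3} Theorem~4.1]
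Let $\psi$ be a conformal map on a domain $A$ that contains a Jordan curve $\eta$. Then, in $[0,\infty]$,
$$I^L(\eta)+12\,\mc W(\eta,A^c)=I^L(\psi(\eta))+12\,\mc W(\psi(\eta),\psi(A)^c).$$
\end{cor}

\begin{proof}
Write $J(\eta,A)$ for the left-hand side. It is M\"obius invariant, and by Remark~\ref{rk_shrink} the claim is unaffected by shrinking $A$.

Suppose first that $A$ contains a component $D$ of $\Chat\setminus\eta$. We may assume that $D$ and $\psi(D)$ are bounded. Let $f:\m D\to D$ be conformal and $\eta^{(r)}=f(rS^1)$. Applying \eqref{eq_exact} to $f$ and to $\psi\circ f$, we get
$$J(\eta^{(r)},D)=12\,\mc W(S^1,rS^1)=J(\psi(\eta^{(r)}),\psi(D)).$$
Remark~\ref{rk_shrink} turns this into $J(\eta^{(r)},A)=J(\psi(\eta^{(r)}),\psi(A))$. As $r\to1$, the energies converge by Theorem~\ref{thm_main}, and $\mc W(\eta^{(r)},A^c)$ increases to the mass of the loops that meet $D$ and $A^c$.

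This mass is $\mc W(\eta,A^c)$, because $\mu_W$-almost every loop that meets $\eta$ enters $D$. To see this, send a point of $D$ to $\infty$. Almost every Brownian loop that hits $\eta$ enters $D$, since right after the hitting time it makes arbitrarily small circuits around the hitting point. Its outer boundary then meets $D$ as well, since $D$ is connected and contains $\infty$. The same argument applies to $\psi(\eta)$, and the claim follows in this case.

In general, shrink $A$ to a relatively compact annulus bounded by two Jordan curves, one on each side of $\eta$. Then $\Chat\setminus A$ consists of two closed topological disks $C_1,C_2$, and $\Chat\setminus\psi(A)$ of two such disks $\tilde C_1,\tilde C_2$, with $\partial\tilde C_k=\psi(\partial C_k)$. Gluing $A\cup C_1$ to $\psi(A)\cup\tilde C_2$ by $\psi$ produces a Riemann surface homeomorphic to the sphere. Uniformizing it, we obtain conformal maps $\psi_1$ on $A\cup C_1$ and $\psi_2$ on $\psi(A)\cup\tilde C_2$ with $\psi_1=\psi_2\circ\psi$ on $A$. The first case applies to both maps. With Remark~\ref{rk_shrink}, it gives
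\[
J(\eta,A)=J(\psi_1(\eta),\psi_1(A))=J(\psi(\eta),\psi(A)).\qedhere
\]
\end{proof}

\end{document}
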